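# A short proof of the zero-reachability theorem for probabilistic multi-counter automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Kiefer, Kučera, Novotný and Katoen proved that almost-sure zero-reachability in probabilistic multi-counter automata is decidable, and that the zero-reachability probability can be approximated. In their hard case one counter may visit zero freely, and their proof rests on a specially constructed martingale with unbounded differences. We replace that construction by a generating function and an elementary dichotomy for random walks. Decidability and approximation then follow from a single statement, without induction on the dimension. We also prove the other case, with better running times.

## 1. The theorem

A *probabilistic multi-counter automaton* $\mathcal A$ has a finite state set $Q$, $d$ counters with values in $\mathbb N$, and finitely many rules $(q,a,Z,q')$, where $a\in\{-1,0,1\}^d$ and $Z\subseteq\{1,\dots,d\}$. Each rule has a positive integer weight, written in binary. We write $|\mathcal A|$ for the encoding size.

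The rule $(q,a,Z,q')$ is enabled in state $q$ if $Z$ is exactly the set of zero counters and adding $a$ makes no counter negative. At each step an enabled rule is chosen with probability proportional to its weight; it adds $a$ to the counters and moves to $q'$. If no rule is enabled, the configuration stays unchanged.

Given an initial configuration, let $p$ be the probability that

- **Case I:** some counter reaches zero;
- **Case II:** one of the counters $1,\dots,d-1$ reaches zero.

In Case II, until this happens, the pair (state, counter $d$) evolves as a Markov chain $Y$ on $Q\times\mathbb N$, given by the rules with $Z\subseteq\{d\}$. Call its second coordinate the *level*. Case II is studied in [1] under the following hypothesis.

> **(H)** From every recurrent state $(q,0)$ of $Y$, the expected time to return to level $0$ is finite.

This is the standing assumption of [1] that $\mathbf e[q]<\infty$ in the bottom components of the chain of visits to level $0$.

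**Theorem.** *Let $0<\varepsilon\le 1/2$ be a given rational.*

1. *In Case I, starting with all counters equal to $1$, whether $p=1$ is decidable in time $|\mathcal A|^{2^{O(d)}}$.*
2. *In Case I, $p$ can be approximated within $\varepsilon$ in time $(2^{|\mathcal A|}\log(1/\varepsilon))^{O(d)}$, after reading the input.*
3. *In Case II, under (H), whether $p=1$ is decidable.*
4. *In Case II, under (H), $p$ can be effectively approximated within $\varepsilon$.*

### Previous work

These are Theorems 1–4 of [1], where the time bounds are $|\mathcal A|^{O(2^{d\log d})}$ and $(\exp(|\mathcal A|)\log(1/\varepsilon))^{O(d\cdot d!)}$. I know of no other proof. The sequel [2] obtains related tail bounds for two counters, again from a martingale. The undecidability and hardness results of [1] are separate reductions and are not revisited here.

The main work in [1] is Case II. The proof builds a martingale from a matrix group inverse and a matrix recursion, and bounds its growth. It then truncates the martingale and combines Azuma's inequality with an imported tail bound for probabilistic pushdown automata. Counters with zero drift need a separate pumping argument. Each approximation algorithm is a further induction on $d$.

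### What is new

Sections 2–4 prove parts 3 and 4 without any of those steps. The idea is that, from a recurrent state, each counter behaves in one of two ways:

- a certain generating function converges, and Markov's inequality bounds the probability of reaching zero; or
- the counter almost surely falls as far as any finite path allows.

The Case II algorithms never compute a drift, a stationary distribution or a recurrent class.

Section 5 derives parts 1 and 2. The bound in part 2 is singly rather than doubly exponential in $d$. The improvement in part 1 is due only to the newer coverability bound (F5) below.

### Tools

Besides textbook facts on Markov chains, martingales and linear programming, we use the following.

- **(F1)** A random walk with i.i.d. integrable steps of mean at most $0$, not almost surely zero, has $\liminf=-\infty$ almost surely [3, §XII.2].
- **(F2)** The first-order theory of the ordered field of reals is decidable [4].
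- **(F3)** The letter-count vectors of a context-free language form a computable finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_m$ [5].
- **(F4)** Control-state reachability is decidable for vector addition systems with states (VASS) in which one counter may be tested for zero [6, 7].
- **(F5)** In a $d$-dimensional VASS, one can decide in time $n^{2^{O(d)}}$ whether a given state can be reached with counters at least a given vector. Here $n$ is the size of the instance in unary [8].

The proof in [1] also uses (F1), (F2), a stronger form of (F4), and an earlier form of (F5). Section 4 ends by showing that (F4) cannot be avoided.

Several ideas are borrowed. Letting counters run over $\mathbb Z$, and reducing to coverability, come from [1]. Inequality (1) is a Cramér–Lundberg type bound. Applying (F2) to equations for path weights follows [9]. Approximating by unfolding follows [10, 11]. Lemma 2 is related to the tail bounds of [12], but is proved directly.

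## 2. Setting

A *system* has a finite state set $Q$, a level in $\mathbb N$, and $k\ge1$ counters with values in $\mathbb Z$. A *move* changes the state and adds $-1$, $0$ or $1$ to the level and to each counter. Each state has two rational distributions on moves. One is used at positive levels. The other is used at level $0$ and never lowers the level.

Thus $Y=(\text{state},\text{level})$ is a Markov chain, and the counters do not influence the choice of moves. A *path* is a finite, possibly empty, sequence of moves that has positive probability. Its *effect* on a counter is the total change of that counter.

A configuration is *live* if all $k$ counters are positive. A run *survives* if all its configurations are live, and *dies* otherwise.

Case II gives a system with $k=d-1$. Case I gives a system with $k=d$ whose level is always $0$, so that (H) holds trivially. In both cases the system agrees with $\mathcal A$ until death, so $p$ is the probability of dying. We may assume that the initial configuration is live.

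## 3. One counter at a time

Fix one counter and start $Y$ at $y=(q,0)$. Let $S_n$ be the change of the counter in the first $n$ steps. Define

$$
D=\sup\{-\text{effect}(w): w\text{ is a path from }y\}\in\mathbb N\cup\{\infty\},
\qquad
R(z)=\sum_{n\ge0}\mathbb E\,z^{S_n}.
$$

Call the counter *rising at $y$* if $R(z)<\infty$ for some $z\in(0,1)$. In that case $\sum_n z^{S_n}$ is almost surely finite, so $S_n\to\infty$ almost surely. Markov's inequality, applied to the same sum, gives

$$
\mathbb P\bigl(\inf_n S_n\le -b\bigr)\le z^bR(z). \tag{1}
$$

**Lemma 1.** *One can compute $D$ and decide whether the counter is rising at $y$. If it is, then for every rational $\delta>0$ one can compute an integer $b\ge1$ with $\mathbb P(\inf_n S_n\le-b)\le\delta$.*

*Proof.* The paths from $y$ are recognised by a one-counter automaton, so they form a context-free language. The effect is a linear function of the letter counts. Apply (F3). If some $v_j$ with $j\ge1$ has negative effect, then $D=\infty$. Otherwise $-D$ is the least effect of the vectors $v_0$.

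Now give a move of probability $\pi$ and effect $a$ the weight $\pi z^a$, and multiply weights along paths. Let $A_j$ and $B_j$ be the $Q\times Q$ matrices of total weights of moves that change the level by $j$, at positive level and at level $0$ respectively. Consider these total weights:

- $G_{qq'}$, of the paths from $(q,1)$ to $(q',0)$ that meet level $0$ only at their end;
- $u_q$, of the paths from $(q,1)$ that avoid level $0$;
- $r_q$, of all paths from $(q,0)$.

Then $R(z)=r_q$. Split a path after its first move and, if that move goes up, at its first return to the starting level, if any. This gives

$$
\begin{aligned}
G&=A_{-1}+A_0G+A_1G^2,\\
u&=\mathbf 1+A_0u+A_1(u+Gu),\\
r&=\mathbf 1+B_0r+B_1(u+Gr),
\end{aligned} \tag{2}
$$

with entries in $[0,\infty]$ and $0\cdot\infty=0$. By induction on $n$, every solution of (2) dominates the same sums restricted to paths of length less than $n$. So $(G,u,r)$ is the least solution.

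Hence, for real $c$, we have $R(z)\le c$ if and only if (2) has a solution with $r_q\le c$. After distinguishing which unknowns are infinite, this is a first-order formula in $z$ and $c$. By (F2) we can decide whether the counter is rising. If it is, try $b=1,2,\dots$ until some $z\in(0,1)$ satisfies $R(z)\le\delta z^{-b}$, and apply (1). ∎

For the next two lemmas, **assume (H) and let $y$ be recurrent**. Let $L$ be the time of the first return to $y$.

**Lemma 2.** *$\mathbb P(L>n)$ decays exponentially in $n$.*

*Proof.* Give each state $w$ in the recurrent class of $y$ a *task*. If $w$ has level $h>0$, the task is to reach level $h-1$. If $w$ has level $0$, it is to reach $y$ in one or more steps. Let $\tau_w$ be the time this takes from $w$.

Each $\tau_w$ has finite mean. Indeed, by (H), the excursions between successive visits to level $0$ in this class have bounded expected length. A state of positive level occurs with positive probability in such an excursion, and its task is completed by the end of the excursion. From level $0$, the expected number of excursions needed to reach $y$ is finite, because their endpoints form a finite irreducible chain.

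Thus $n\,\mathbb P(\tau_w>n)\to0$. The law of $\tau_w$ depends only on the control state and on whether the level is $0$, so only finitely many laws occur. We can therefore choose $N\ge1$ such that, with $\eta=1/(N+1)$,

$$\mathbb P(\tau_w>N)\le\eta/2\qquad\text{for all }w.$$

Cut the run from $y$ into blocks. A block starting at $w$ *succeeds* and ends as soon as the task of $w$ is completed. If this has not happened after $N$ steps, the block *fails* and ends. Let $F$ be the number of failures among the first $m$ blocks. Each block fails with conditional probability at most $\eta/2$, so $\mathbb E\,2^F\le(1+\eta/2)^m\le e^{\eta m/2}$.

Suppose $L>mN$. Then none of the first $m$ blocks returns to $y$. So each success lowers the level by $1$, while each failure raises it by at most $N$. The level is nonnegative, so $NF\ge m-F$, that is, $F\ge\eta m$. Markov's inequality gives

$$\mathbb P(L>mN)\le(\sqrt e/2)^{\eta m},$$

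and $\sqrt e<2$. ∎

**Lemma 3 (dichotomy).** *If $\mathbb ES_L>0$, the counter is rising at $y$. Otherwise it is not rising at $y$, and $\inf_nS_n=-D$ almost surely.*

*Proof.* At successive visits to $y$, the values of $S_n$ form a random walk whose i.i.d. steps are distributed as $S_L$. Note that $|S_L|\le L$.

Suppose $\mathbb ES_L>0$. By Lemma 2, $\varphi(z)=\mathbb E\,z^{S_L}$ is finite and differentiable near $1$, with $\varphi(1)=1$ and $\varphi'(1)>0$. So for $z$ slightly below $1$ we have both $\varphi(z)<1$ and $\mathbb E[Lz^{-L}]<\infty$. Splitting time at the visits to $y$ gives

$$
R(z)=\sum_{j\ge0}\varphi(z)^j\;\mathbb E\sum_{n<L}z^{S_n}
\le\frac{\mathbb E[Lz^{-L}]}{1-\varphi(z)}<\infty .
$$

Suppose $\mathbb ES_L\le0$ and $S_L$ is not almost surely zero. By (F1), $\inf_n S_n=-\infty$ almost surely, and hence also $D=\infty$.

Finally, suppose $S_L=0$ almost surely. Then $S_n=0$ at every visit to $y$. There are infinitely many visits, so each path from $y$ is almost surely followed right after one of them. Hence $\inf_nS_n=-D$ almost surely.

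In the last two cases $S_n$ does not tend to infinity, so the counter is not rising. ∎

Together with (1) and Lemma 1, this replaces Lemma 12 of [1], the lemma for which the martingale was built.

## 4. Case II

For every $y=(q,0)$, recurrent or not, and every counter $i$, define a threshold $b_i(y)$:

- if $i$ is rising at $y$, take the integer $b$ of Lemma 1 for $\delta=\varepsilon/k$;
- otherwise take $D+1$, which may be $\infty$.

Let $V_\varepsilon$ be the set of configurations $(y,x)$ such that $y$ has level $0$ and $x_i\ge b_i(y)$ for all $i$.

**Lemma 4.** *Assume (H).*

*(a) From every configuration in $V_\varepsilon$, the probability of dying is at most $\varepsilon$.*

*(b) From any configuration, almost every surviving run that is at level $0$ infinitely often visits $V_\varepsilon$. This remains true if the thresholds of the rising counters are replaced by arbitrary integers.*

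*Proof.* (a) A non-rising counter exceeds its $D$, so it cannot reach zero. Each rising counter reaches zero with probability at most $\varepsilon/k$.

(b) Almost every such run visits some recurrent $y=(q,0)$ infinitely often. Apply the strong Markov property at these visits. The counters that are rising at $y$ almost surely tend to infinity. By Lemma 3, every other counter almost surely falls by its $D$ after each visit (arbitrarily far if $D=\infty$). Since the run survives, that counter exceeds $D$ at every visit. So all sufficiently late visits to $y$ lie in $V_\varepsilon$. ∎

The same lemma handles runs that eventually stay at positive levels. Form a second system that always uses the positive-level distributions and treats the old level as counter $k+1$. Its own level is always $0$, so it satisfies (H). Its surviving runs are, with the same probabilities, the surviving runs of the first system that never meet level $0$.

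Let $V_\varepsilon^+$ be the set defined above for the second system, read as a set of configurations of the first. Put $U_\varepsilon=V_\varepsilon\cup V_\varepsilon^+$. By Lemma 1, this set is described by finitely many computable thresholds.

**Proposition 5.** *Assume (H). From every configuration in $U_\varepsilon$, the probability of dying is at most $\varepsilon$. From any configuration, almost every surviving run visits $U_\varepsilon$.*

*Proof.* The first claim is Lemma 4(a) for the two systems. For the second, a surviving run either meets level $0$ infinitely often or avoids it from some time $n$ on. In the first case use Lemma 4(b). In the second use, for each $n$, the Markov property at time $n$ and Lemma 4(b) for the second system. ∎

**Proof of part 3.** By Proposition 5, $p<1$ if and only if $U_{1/2}$ can be reached through live configurations.

Paths through live configurations are the paths of a VASS whose counters are $x_1-1,\dots,x_k-1$ and the level. Only the level is tested for zero; its positivity is tested by a decrement followed by an increment. Membership in $U_{1/2}$ can be checked by subtracting constants and possibly testing the level for zero, after which we move to a fresh state. Now apply (F4). ∎

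**Proof of part 4.** Stop the run when it dies or enters $U_{\varepsilon/2}$. Let $p_n$ be the probability that it is stopped by death within $n$ steps, and $c_n$ the probability that it is not stopped within $n$ steps. Both are computed by listing the paths of length $n$. By Proposition 5,

$$p_n\le p\le p_n+c_n+\varepsilon/2\qquad\text{and}\qquad c_n\to0 .$$

Increase $n$ until $c_n\le\varepsilon/2$, and output $p_n$. ∎

**Remark.** Fact (F4) is a special case of part 3, so every proof must use or reprove it. Take a VASS with one zero-tested counter, unit updates and target state $f$. Use the tested counter as the level, shift the other counters up by one, and make $f$ absorbing with no updates. From every other state add a move to a sink that decrements $x_1$ forever. Give all moves equal weight. Almost every run ends in $f$ or in the sink, where the level is constant, so (H) holds. Moreover $p<1$ exactly when $f$ is reachable in the VASS.

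## 5. Case I

Section 4 already applies to Case I, so only the running times remain. Now $Y$ is a finite chain on $Q$, and its recurrent states are those in its bottom strongly connected components.

Let $s=|Q|$, and let $W_q\ge1$ be the total integer weight of the moves from $q$. Put

$$\Delta=\prod_{q\in Q}4W_q\le2^{O(|\mathcal A|)}.$$

Every simple path has probability at least $1/\Delta$.

### Classifying the counters

We use the standard martingale of a finite chain, as in [13]. Fix a bottom component $C$, a state $q_0\in C$ and a counter. Since $C$ is irreducible, the Poisson equations

$$t+g(q)=\mathbb E_q[S_1+g(Y_1)]\quad(q\in C),\qquad g(q_0)=0$$

have a unique solution $(t,g)$. After multiplication by $W_q$, the equation for $q$ has integer coefficients whose absolute values, including the constant term, sum to at most $4W_q$. So the determinants in Cramer's rule are integers of absolute value at most $\Delta$. Hence $|t|,|g(q)|\le\Delta$, and $t>0$ implies $t\ge1/\Delta$.

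The process $S_n+g(Y_n)-tn$ is a martingale with increments bounded by $4\Delta$. Optional stopping gives $\mathbb ES_L=t\,\mathbb EL$. By Lemma 3, the counter is rising at a state of $C$ exactly when $t>0$. In that case, for $n\ge4\Delta^2$, the event $S_n\le0$ forces the martingale to fall by at least $n/(2\Delta)$. Azuma's inequality then gives

$$
\mathbb P_q(S_n\le0)\le e^{-n/\Lambda}\qquad(q\in C),\qquad\text{where }\Lambda=128\Delta^4. \tag{3}
$$

Call $C$ *fatal* if it contains a cycle with negative effect on some non-rising counter. That counter has $D=\infty$, so by Lemma 3 almost every run entering $C$ dies.

If $C$ is not fatal, each non-rising counter has $S_L\ge0$ and $\mathbb ES_L\le0$, from every state of $C$. So every closed path in $C$ has effect $0$ on it. Along a run in $C$, its value therefore depends only on the current state, and $D<s$.

The rising counters, the fatal components and these values of $D$ are computable in polynomial time, by linear algebra and shortest paths.

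### Proof of part 2

Let $n\ge4\Delta^2$. Let $p'$ be the probability that within $2n$ steps the run dies or enters a fatal component. Then $p'\le p$. We bound the probability of the dying runs not counted by $p'$.

As long as a state is reachable, it is visited in the next $s$ steps with probability at least $1/\Delta$. So, except with probability at most $s(1-1/\Delta)^{\lfloor n/s\rfloor}$, every state reachable from $Y_n$ has been visited by time $n$. The run has then entered a bottom component and visited all its states.

If such a run is not counted by $p'$, the component is not fatal, and the non-rising counters have already taken all the values they will ever take. So the run can die only if a rising counter is below its entry value more than $n$ steps after entry. Summing (3) over these times and over the counters gives

$$0\le p-p'\le s(1-1/\Delta)^{\lfloor n/s\rfloor}+d\Lambda e^{-n/\Lambda}.$$

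This is at most $\varepsilon$ for some $n\le2^{O(|\mathcal A|)}\log(1/\varepsilon)$.

Compute $p'$ by propagating the distribution for $2n$ steps. This involves at most $s(4n+1)^d$ configurations and rationals with $O(n\log\Delta)$ bits. The total time is $(2^{|\mathcal A|}\log(1/\varepsilon))^{O(d)}$. ∎

### Proof of part 1

Let $q$ lie in a non-fatal bottom component $C$. We first show that some closed path at $q$, of length less than

$$N=4s^2(ds)^{d+1},$$

increases every rising counter. This is the usual cycle decomposition argument (cf. [14]). If no counter is rising, take the empty path.

Otherwise some closed path at $q$ increases all rising counters, since they almost surely tend to infinity. Decompose it into simple cycles. This shows that $M\lambda\ge\mathbf 1$, $\lambda\ge0$ is feasible, where the columns of $M$ are the effects of the simple cycles of $C$ on the rising counters.

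The matrix $M$ has at most $d$ rows and entries in $[-s,s]$. Take a basic feasible solution and clear its denominator using Cramer's rule. The result is an integer solution with at most $d$ nonzero entries, each at most $(ds)^d$.

Now take a closed path at $q$, of length at most $s^2$, through all states of $C$. Insert $2s^2\lambda_j$ copies of the $j$th cycle, for each $j$. The resulting path $w$ has length less than $N$ and effect at least $2s^2-s^2>0$ on each rising counter.

Call a configuration *good* if its state lies in a non-fatal bottom component, its rising counters are at least $N$, and each other counter exceeds its $D$. We claim that $p<1$ if and only if a good configuration can be reached through live configurations.

If $p<1$, this follows from Lemma 4(b), whose proof yields a visit at a recurrent state. Conversely, from a good configuration we can repeat $w$ any number of times while staying live. This increases the rising counters and preserves the others, so it leads into $V_{1/2}$. Lemma 4(a) then gives $p<1$.

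After shifting the counters down by one, the criterion consists of at most $s$ coverability questions in a $d$-dimensional VASS. Each has unary size $|\mathcal A|^{O(d)}$. By (F5) they are decided in time $|\mathcal A|^{2^{O(d)}}$. ∎
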